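\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}

\begin{document}
\title[Hilbert functions of reduced algebras]{A short proof of the finiteness of
Hilbert functions of reduced algebras, with regularity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert function, arithmetic degree, Castelnuovo-Mumford regularity,
initial ideal}
\subjclass{13D40, 13D02, 13P10}

\begin{abstract}
Hoa proved that reduced graded algebras of given dimension and arithmetic degree
have only finitely many Hilbert functions. We give an elementary proof, valid over
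every field. A norm computation shows that the Hilbert series of such an algebra,
plus that of a suitable module generated in degree zero, depends only on the degrees
and dimensions of its components. This identity yields the finiteness, and also Hoa's
bounds for the regularity of radical ideals and of initial ideals, the latter in a
sharper form.
\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Kleiman [K, Corollary 6.11], the degree and the dimension of a
reduced equidimensional graded algebra over an algebraically closed field determine
its Hilbert function up to finitely many possibilities. Rossi, Trung and Valla [RTV]
simplified the proof. Hoa [H, Theorem 0.1] then removed the equidimensionality
hypothesis by using the arithmetic degree, which for a reduced algebra is the sum of
the degrees of all components. The aim of this paper is a simpler proof of Hoa's
theorem. It needs no assumption on the field.

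\begin{Theorem}\label{T1}
Fix positive integers $a$ and $d$. As $K$ ranges over all fields and $S$ over all
reduced standard graded $K$-algebras with $\adeg S\le a$ and $\dim S=d$, only
finitely many Hilbert functions occur.
\end{Theorem}

The quantitative part of Hoa's work comes out of the same argument.

\begin{Theorem}\label{T2}
Let $K$ be a field, and let $I,J$ be homogeneous ideals of $R=K[x_1,\dots,x_n]$ with
the same Hilbert function. Suppose that $R/I$ is reduced, of dimension $d\ge1$ and
degree $e$. Then $\reg J\le(\adeg I)^{2^{d-1}}$. If $d\ge2$, then
$$\reg J\le\Bigl(\frac{e(e-1)}2+\adeg I\Bigr)^{2^{d-2}}.$$
\end{Theorem}

For $J=I$ the last inequality is [H, Theorem 0.2]. One may also take for $J$ any
initial ideal of $I$; for these [H, Theorem 0.3] gives $(\adeg I)^{(n-1)2^{d-1}}$.
The other half of that theorem, the bound $(\frac32\Delta^c+\Delta)^{d2^{d-1}}$, is
contained in the next statement, as is [H, Theorem 2.1].

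\begin{Theorem}\label{T3}
Let $I\ne0$ be a homogeneous ideal of $R$ whose minimal generators have degrees
$\Delta=\delta_1\ge\delta_2\ge\cdots$. Let $d=\dim R/I\ge1$ and $c=n-d$. Every
homogeneous ideal $J$ with the same Hilbert function as $I$ satisfies
$$\reg J\le(\delta_1\cdots\delta_c+\Delta-1)^{2^{d-1}}.$$
\end{Theorem}

The shortest earlier route to Hoa's theorem that we know is indicated in
[H, Remark 1.6 and Section 5] and follows [RTV]. It uses Bertini's theorem, the
behavior of the arithmetic degree under hyperplane sections, Mumford's theorem on
the regularity of such sections, an estimate for the first local cohomology module,
a bound on the embedding dimension, and the finiteness criterion
[RTV, Theorem 2.3]. Reaching the exponent $2^{d-2}$ takes a finer cohomological
induction, and the results on initial ideals take in addition bounds on all Hilbert
coefficients and Gotzmann's theorem.

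We use none of these. Our main step, Proposition \ref{P}, says that if the
components of $S$ have degrees $a_i$ and dimensions $d_i$, then
$$HP_S(z)+HP_N(z)=\sum_i\frac{a_i}{(1-z)^{d_i}}$$
for some module $N$ generated in degree zero, where $HP$ denotes the
Hilbert-Poincar\'e series. Two short lemmas show that the right-hand side can be
split in this way in only finitely many manners, and they bound the regularity at
the same time. The estimates for Hilbert coefficients and local cohomology in
[H, Sections 3 and 4] are thus bypassed; we do not reprove them.

Both parts of the argument have precedents. Lemma \ref{L1} refines Chardin's
inequality $\dim_KS_t\le e\binom{t+d-1}{d-1}$ for domains [C]. The idea of bounding
orders of vanishing along a linear section comes from Koll\'ar's proof of that
inequality (see [B]), and passing to least monomials is a standard device in the
theory of Newton-Okounkov bodies [KK]. Section \ref{S2} is a numerical version of
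Dub\'e's standard and exact cone decompositions [D]. It was also Dub\'e's idea to
decompose a quotient together with a complement of it. Such decompositions were
extended to modules by Liang [L] and related to regularity by Maclagan and Smith
[MS] and by Nagel [N]; Trung and Zhu [TZ] apply them to normalizations. The induction
in Lemma \ref{L2} follows the one that bounds regularity by an extended degree
[DGV]. Theorem \ref{T3} is essentially the bound of Mayr and Ritscher [MR] combined
with [N], and we use their reduction to a complete intersection. What appears to be
new is Proposition \ref{P} and its use to prove Theorems \ref{T1} and \ref{T2}.

Section \ref{S1} constructs the module $N$, and Section \ref{S2} contains the two
lemmas on Hilbert series. Theorems \ref{T1} and \ref{T2} are deduced in Section
\ref{S3}, and Theorem \ref{T3} in Section \ref{S4}. Only textbook commutative
algebra, as in [E], is assumed.

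\section{Hilbert series of reduced algebras}\label{S1}

Let $R=K[x_1,\dots,x_n]$ and $\mm=(x_1,\dots,x_n)$. Modules are finitely generated
and graded, and $HP_M=\sum_t(\dim_KM_t)z^t$. If $S=R/I$ is reduced and
$\pp_1,\dots,\pp_s$ are the minimal primes of $I$, then
$$\adeg S=\adeg I=\sum_i\deg R/\pp_i,$$
and $\deg S$ is the part of this sum coming from the components of largest
dimension. Adjoining an indeterminate to $K$ keeps prime ideals prime and changes
none of the invariants we consider. We therefore take $K$ to be infinite.

\begin{Lemma}\label{L1}
Let $D=R/\pp$ be a graded domain of dimension $k\ge1$ and degree $e$. Then
$HP_D+HP_N=e/(1-z)^k$ for some $R$-module $N$ generated in degree zero.
\end{Lemma}

\begin{proof}
Let $A=K[y_1,\dots,y_k]\subseteq D$ be a Noether normalization by linear forms, so
that $D$ has rank $e$ over $A$. It suffices to find a graded submodule
$U\subseteq A^e$ with $HP_U=HP_D$. Indeed, $A$ is isomorphic to a graded quotient of
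$R$, so we can then take $N=A^e/U$.

Choose forms $w_1,\dots,w_e\in D$ which are a basis of $\Frac D$ over $\Frac A$,
and a form $0\ne g\in A$ with $gD\subseteq\bigoplus Aw_i$. After a linear change of
the $y_i$ we may assume that $g(0,\dots,0,1)\ne0$. Let $A'=K[y_1,\dots,y_{k-1}]$.
For $f\in D$ write $gf=\sum f_iw_i$ with $f_i\in A$, and put
$$\varphi(f)=(f_1,\dots,f_e)|_{y_k=1}\in(A')^e.$$
The map $\varphi$ is $A'$-linear and $\varphi(y_kf)=\varphi(f)$. It is injective on
each $D_t$, because the $f_i$ are forms when $f$ is.

\smallskip
{\it Claim. If $0\ne f\in D_t$, then some entry of $\varphi(f)$ has a term of degree
at most $t$.}
\smallskip

For $p\in A$ let $o(p)$ be the order of vanishing of $p|_{y_k=1}$ at the origin.
Thus $o(g)=0$. Let $\nu$ be the norm of $f$, that is, the determinant of
multiplication by $f$ on $\Frac D$. It is nonzero, and it lies in $A$ since $f$ is
integral over the normal ring $A$. It is a form of degree $et$, since in the basis
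$(w_i)$ the $(i,j)$ entry of the matrix is homogeneous of degree
$t+\deg w_j-\deg w_i$. Suppose that $o(f_i)\ge t+1$ for all $i$. We have
$$g^2f\,w_j=\sum_if_i\,(gw_iw_j),\qquad gw_iw_j\in\textstyle\bigoplus_lAw_l.$$
So every entry of the matrix of multiplication by $g^2f$ lies in $A$ and has order
at least $t+1$. Taking the determinant gives the contradiction
$$e(t+1)\le o(g^{2e}\nu)=o(\nu)\le et,$$
which proves the claim.

Order the monomials of $(A')^e$ by degree, then lexicographically, then by the index
of the basis vector. Let $E_t$ be the set of least monomials of the nonzero elements
of $\varphi(D_t)$. By Gaussian elimination $E_t$ has $\dim_KD_t$ elements, and by
the claim they have degree at most $t$. Multiplying by $y_k$ and by
$y_1,\dots,y_{k-1}$ shows that
$$E_t\cup y_1E_t\cup\dots\cup y_{k-1}E_t\subseteq E_{t+1}.$$
Hence the $K$-span $U$ of the monomials $y_k^{t-\deg\mu}\mu$, for $t\ge0$ and
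$\mu\in E_t$, is a submodule of $A^e$, and $\dim_KU_t=\dim_KD_t$.
\end{proof}

\begin{Proposition}\label{P}
Let $S=R/I$ be reduced of positive dimension, and let its components $R/\pp_i$ have
degrees $a_i$ and dimensions $d_i$. Then there is an $R$-module $N$ generated in
degree zero such that
\begin{equation}\label{E1}
HP_S+HP_N=\sum_{i=1}^s\frac{a_i}{(1-z)^{d_i}}.
\end{equation}
\end{Proposition}

\begin{proof}
All $d_i$ are positive, as $\mm$ is not a minimal prime of $I$. Let $N_i$ be the
module given by Lemma \ref{L1} for $R/\pp_i$. The map $S\to\bigoplus R/\pp_i$ is
injective, and its cokernel $C$ is generated in degree zero. Take
$N=C\oplus N_1\oplus\dots\oplus N_s$.
\end{proof}

\section{Decompositions of Hilbert series}\label{S2}

For integers $t,k\ge0$ we call
$$[t,k]=\frac{z^t}{(1-z)^k}$$
a {\it term} of {\it shift} $t$ and {\it order} $k$. A {\it decomposition} of a
series $h$ is a finite sequence of terms $[t_0,k_0],[t_1,k_1],\dots$ with sum $h$
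and with $k_0\ge k_1\ge\cdots$. Positions are counted from $0$. Since all terms are
positive for $0<z<1$, the number $k_0$ is the order of the pole of $h$ at $z=1$. The
decomposition is {\it $q$-admissible} if $t_j\le j+q$ for all $j$, and
{\it admissible} if this holds with $q=0$. The case $q>0$ is needed only in Section
\ref{S4}.

Decompositions of $h$ and $h'$ can be {\it merged} into one of $h+h'$, by
interleaving the two sequences so that the orders do not increase. No term moves to
an earlier position, so merging preserves admissibility.

Recall that $\reg M=\max\{j-i;\ \Tor_i^R(M,K)_j\ne0\}$, with
$\max\emptyset=-\infty$, and that $\reg I=\reg R/I+1$. We use three basic facts
[E, Section 20.5]. Factoring out a linear nonzerodivisor preserves regularity. The
regularity of a module of finite length is its top degree. For a submodule
$L\subseteq M$ one has $\reg M\le\max\{\reg L,\reg M/L\}$.

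\begin{Lemma}\label{L2}
If $M$ is generated in degrees between $0$ and $q$, then $HP_M$ has a $q$-admissible
decomposition such that $\reg M\le\max_jt_j$.
\end{Lemma}

\begin{proof}
We use induction on $\dim M$. Let $L$ be the largest submodule of finite length, and
let $M'=M/L$. If $M'=0$, give it the empty decomposition. Otherwise choose a linear
nonzerodivisor $x$ on $M'$. Then $HP_{M'}=HP_{M'/xM'}/(1-z)$, so we may apply the
induction hypothesis to $M'/xM'$ and raise all orders by one. In both cases $M'$ has
a decomposition as required. If it has $r$ terms, then $\reg M'\le r-1+q$.

The exact sequence $\Tor_1^R(M',K)\to L/\mm L\to M/\mm M$ shows that $L$ is
generated in degrees at most $r+q$. Hence $L_t\ne0$ implies $L_{t-1}\ne0$ whenever
$t>r+q$. Let $t_r\le t_{r+1}\le\cdots$ be the degrees of a homogeneous $K$-basis of
$L$. If $t_j>r+q$, then each of $r+q,\dots,t_j-1$ occurs among $t_r,\dots,t_{j-1}$.
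Therefore $t_j\le j+q$ for all $j\ge r$. Appending $[t_r,0],[t_{r+1},0],\dots$ gives
a $q$-admissible decomposition of $HP_M$, and
$\reg M\le\max\{\reg L,\reg M'\}\le\max_jt_j$.
\end{proof}

For integers $a\ge e\ge1$ define $\beta_i=\beta_i(a,e)$ by
$$\beta_1=e,\qquad\beta_{i+1}=a+\binom{\beta_i}2.$$
If $i\ge2$, then $a\le\beta_i$, whence $\beta_{i+1}\le\beta_i^2$. Also
$\beta_2\le a^2$. Consequently
\begin{equation}\label{E2}
\beta_d\le a^{2^{d-1}}\quad(d\ge1),\qquad
\beta_d\le\Bigl(\frac{e(e-1)}2+a\Bigr)^{2^{d-2}}\quad(d\ge2).
\end{equation}

\begin{Lemma}\label{L3}
Suppose that $h$ has an admissible decomposition into $a\ge1$ terms of positive
order, of which exactly $e$ have the largest order $d$. Then $h$ has only finitely
many admissible decompositions, and every shift occurring in them is less than
$\beta_d(a,e)$.
\end{Lemma}

\begin{proof}
Call a decomposition {\it exact} if $t_j=j$ whenever $k_j>0$. The terms of an exact
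decomposition are determined by $h$. Indeed, as long as $h-\sum_{i<j}[i,k_i]$ has a
pole at $z=1$, the order of that pole is $k_j$. When no pole is left, the remaining
terms are the monomials of a polynomial, counted with multiplicity.

Any admissible decomposition can be made exact by the following steps
$j=0,1,2,\dots$. If position $j$ holds a term $[t,k]$ with $k>0$, then $t\le j$ and
$$[t,k]=[j,k]+\sum_{u=t}^{j-1}[u,k-1].$$
Put $[j,k]$ in position $j$, and insert the $j-t$ new terms after the last term of
order $k$. The result is admissible, because the new terms have shift less than $j$
and position greater than $j$, and no old term moves to an earlier position.
Treating a term of order $k$ creates only terms of order $k-1$. By descending
induction on $k$, finitely many terms of each order ever appear. So the process
stops, and it stops at an exact decomposition.

No step lowers the number of terms or the largest shift. Thus in every admissible
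decomposition of $h$ these two numbers are at most their values in the exact one.
As the orders are at most $d$, this proves the finiteness.

It remains to bound the shifts in the exact decomposition. Let $b_k$ be the number
of its terms of order at least $k$, and run the process on the decomposition given
in the statement. Then $b_d=e$. For $k<d$, new terms of order at least $k$ are
created only in the steps $j<b_{k+1}$, and step $j$ creates at most $j$ terms. Hence
$$b_k\le a+\sum_{j<b_{k+1}}j=a+\binom{b_{k+1}}2,$$
and so $b_1\le\beta_d$. The terms of positive order end with the shifts
$0,\dots,b_1-1$. Each term of order zero was created in a step $j<b_1$ and has shift
less than $j$. So all shifts are less than $b_1$.
\end{proof}

\section{Finiteness and bounds in terms of the arithmetic degree}\label{S3}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $S=R/I$ be reduced, of dimension $d\ge1$ and degree $e$, and let
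$HP_{R/J}=HP_S$. The right-hand side of (\ref{E1}) is
$$h=\sum_ia_i\,[0,d_i].$$
This is a sum of $\adeg S$ terms of shift zero and positive order, and exactly $e$
of them have the largest order $d$. So Lemma \ref{L3} applies to $h$. Apply Lemma
\ref{L2} with $q=0$ to $R/J$ and to the module $N$ of Proposition \ref{P}, and merge
the two decompositions. By (\ref{E1}) we obtain an admissible decomposition of $h$.

The series $HP_S$ is the sum of some of its terms. If $d$ is fixed and
$\adeg S\le a$, there are finitely many possible $h$, and each has finitely many
admissible decompositions. This proves Theorem \ref{T1}.

Moreover, $\reg R/J$ is at most the largest shift in this decomposition, which is
less than $\beta_d(\adeg S,e)$. Hence $\reg J\le\beta_d(\adeg S,e)$, and Theorem
\ref{T2} follows from (\ref{E2}).
\end{proof}

\begin{Example}
Let $I=(x_1,x_2)\cap(x_3,x_4)$ define two skew lines in $\mathbb P^3$. Here
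$h=2[0,2]$ and $N=K$, and the process of Lemma \ref{L3} reads
\begin{align*}
[0,2]+[0,2]&=[0,2]+[1,2]+[0,1]\\
&=[0,2]+[1,2]+[2,1]+[0,0]+[1,0].
\end{align*}
Theorem \ref{T2} gives $\reg J\le3$. Equality holds for
$J=x_1\mm+x_2^2(x_2,x_3)$, which has cubic minimal generators and the same Hilbert
function as $I$.
\end{Example}

\section{Bounds in terms of the defining degrees}\label{S4}

For an arbitrary ideal, a complete intersection inside $I$ supplies a substitute for
(\ref{E1}), as in [MR].

\begin{proof}[Proof of Theorem \ref{T3}]
Removing the first $i-1$ generators of $I$ lowers the height by at most $i-1$. So
for $i\le c$ the space $I_{\delta_i}$ generates an ideal of height at least $c-i+1$.
As $K$ is infinite, we can successively choose a regular sequence $g_c,\dots,g_1$
with $g_i\in I_{\delta_i}$. Let $Q=(g_1,\dots,g_c)$, and put
$a=\delta_1\cdots\delta_c+\Delta-1$ and
$$h=(\Delta-1)[0,d]+HP_{R/Q}
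=\frac{\Delta-1+\prod_{i=1}^c(1+z+\dots+z^{\delta_i-1})}{(1-z)^d}.$$
This is a sum of $a$ terms of order $d$ whose shifts fill an interval of integers
starting at $0$. Listed by increasing shift they form an admissible decomposition,
so Lemma \ref{L3} applies with $e=a$.

On the other hand, $HP_{R/Q}=HP_{R/J}+HP_{I/Q}$. Lemma \ref{L2} gives an admissible
decomposition for $R/J$, which must begin with $[0,d]$, and a $\Delta$-admissible
one for $I/Q$, whose orders are at most $d$. Merge them, keeping that initial term
first, and put $\Delta-1$ further copies of $[0,d]$ in front. Every term coming from
$I/Q$ has moved at least $\Delta$ positions later, so the result is an admissible
decomposition of $h$. By Lemma \ref{L3} and (\ref{E2}),
$$\reg J=\reg R/J+1\le\beta_d(a,a)\le a^{2^{d-1}}.\qedhere$$
\end{proof}

\section*{References}

\begin{itemize}
\item[{[B]}] D. Bertrand, {\it Upper bounds for (geometric) Hilbert functions},
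Chapter 9 in: Introduction to algebraic independence theory, Lecture Notes in Math.
{\bf 1752}, Springer, Berlin, 2001.

\item[{[C]}] M. Chardin, {\it Une majoration de la fonction de Hilbert et ses
cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France
{\bf 117} (1989), 305--318.

\item[{[DGV]}] L. R. Doering, T. Gunston and W. V. Vasconcelos, {\it Cohomological
degrees and Hilbert functions of graded modules}, Amer. J. Math. {\bf 120} (1998),
493--504.

\item[{[D]}] T. W. Dub\'e, {\it The structure of polynomial ideals and Gr\"obner
bases}, SIAM J. Comput. {\bf 19} (1990), 750--773.

\item[{[E]}] D. Eisenbud, Commutative algebra with a view toward algebraic geometry,
Graduate Texts in Math. {\bf 150}, Springer, New York, 1995.

\item[{[H]}] L. T. Hoa, {\it Finiteness of Hilbert functions and bounds for
Castelnuovo-Mumford regularity of initial ideals}, Trans. Amer. Math. Soc.
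{\bf 360} (2008), 4519--4540. Numbering as in arXiv:math/0608118.

\item[{[KK]}] K. Kaveh and A. G. Khovanskii, {\it Newton-Okounkov bodies, semigroups
of integral points, graded algebras and intersection theory}, Ann. of Math.
{\bf 176} (2012), 925--978.

\item[{[K]}] S. L. Kleiman, {\it Les th\'eor\`emes de finitude pour le foncteur de
Picard}, SGA 6, Lecture Notes in Math. {\bf 225}, Springer, Berlin, 1971, 616--666.

\item[{[L]}] Y. Liang, {\it Degree bounds for Gr\"obner bases of modules},
arXiv:1905.07517.

\item[{[MS]}] D. Maclagan and G. G. Smith, {\it Uniform bounds on multigraded
regularity}, J. Algebraic Geom. {\bf 14} (2005), 137--164.

\item[{[MR]}] E. W. Mayr and S. Ritscher, {\it Dimension-dependent bounds for
Gr\"obner bases of polynomial ideals}, J. Symbolic Comput. {\bf 49} (2013), 78--94.

\item[{[N]}] U. Nagel, {\it Macaulay constants and vanishing of cohomology},
arXiv:2602.16619.

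\item[{[RTV]}] M. E. Rossi, N. V. Trung and G. Valla, {\it Castelnuovo-Mumford
regularity and finiteness of Hilbert functions}, Lect. Notes Pure Appl. Math.
{\bf 244}, Chapman \& Hall/CRC, Boca Raton, 2006; arXiv:math/0407398.

\item[{[TZ]}] T. N. Trung and G. Zhu, {\it Regularity and stabilization of integral
closures of powers of homogeneous ideals}, arXiv:2611.24686.
\end{itemize}
\end{document}
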